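\documentclass[12pt,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

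\begin{document}

\title[Transversely holomorphic flows on five-manifolds]{Transversely holomorphic flows on five-manifolds with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transversely holomorphic flow is a one-dimensional foliation with a holonomy invariant complex structure on its transversals. Brunella and Ghys showed that a closed orientable $3$-manifold with such a flow is either Seifert fibred or a torus bundle. We show that nothing similar holds in dimension five. If a closed $5$-manifold bounds an oriented handlebody with handles of index at most $2$, then each of its almost contact structures is homotopic to the one defined by a transversely holomorphic flow. These manifolds realize all finitely presented groups, and their class is closed under connected sums. The basic example is a flow on $\#_g(S^1\times S^4)$. It comes from the geodesic flow of a Schottky group: a geodesic which reaches the sphere at infinity is sent back along itself, and the resulting manifold is modified along the set of geodesics of zero length. All other examples are produced by surgery on closed orbits.
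\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed oriented smooth manifold of dimension $2n+1$. A transversely holomorphic flow on $Y$ is a foliation by curves, given locally by submersions to $\C^n$ which differ by biholomorphisms. The normal bundle of such a foliation is complex, hence the structure group of $TY$ reduces to $U(n)$. A reduction of this kind is called an almost contact structure. The \emph{existence problem} asks which almost contact structures come, up to homotopy, from transversely holomorphic flows. It is the odd-dimensional counterpart of Yau's problem on the existence of complex structures \cite[Problem 52]{Yau}. It is also the first case of the question whether Thurston's existence theorem for foliations \cite{Th} has a transversely holomorphic version.

There are several classical sources of such flows. A Seifert circle bundle over a complex orbifold is foliated by its fibres. The Reeb flow of a Sasakian manifold is transversely holomorphic as well, and many simply connected $5$-manifolds arise in this way \cite{BG,Ko}. An automorphism of a complex manifold can be suspended. A holomorphic vector field induces a flow on any real hypersurface transverse to it, see \cite{LN}. Finally, the geodesic flow of a closed orientable hyperbolic $3$-manifold is transversely holomorphic, since a geodesic is determined by its two endpoints in $\CP^1$. Anosov flows with a transverse holomorphic structure are studied in \cite{Ab}.

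For $n=1$ all transversely holomorphic flows were classified by Brunella \cite{Br} and Ghys \cite{Gh}. The underlying $3$-manifold is either Seifert fibred or a torus bundle over a circle. Thus the fundamental group is a strong obstruction. For example, $\#_2(S^1\times S^2)$ carries no such flow, although it is parallelizable.

In even dimensions the picture is as follows. Taubes \cite{Ta} realized every finitely presented group as the fundamental group of a compact complex threefold, but his method does not allow one to prescribe the manifold. Complex structures were recently found on $S^6$, by Alp\"oge and Claude (see \cite{En}), and on $T^2\times S^4$, by Gao, Tang and Yan \cite{GTY}. Both constructions use torus fibrations over a sphere. For open manifolds, the existence problem is solved in the preprint \cite{GLA}.

In this paper we consider the case $n=2$. We solve the existence problem for all $5$-manifolds which bound a $6$-dimensional handlebody with handles of index at most $2$: on such a manifold, every homotopy class of almost contact structures contains a transversely holomorphic flow, see Theorem \ref{thmMain}. It follows that in dimension five, the lowest one not covered by Brunella and Ghys, the fundamental group gives no obstruction at all, see Corollary \ref{corGroups}. To the best of our knowledge, the existence of a flow was previously unknown even on $\#_2(S^1\times S^4)$. We do not solve the problem for an arbitrary closed $5$-manifold, and we do not claim that our flows come from complex structures on $Y\times S^1$.

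The main tool is the space of marked chords of a round $3$-ball, where chords of zero length are allowed. A Schottky group acts on this space. The quotient of an invariant open subset is a compactification of the geodesic flow by two ruled surfaces, one incoming and one outgoing. Reversal of chords identifies these surfaces, and we obtain a flow on a closed manifold. This flow is periodic near the chords of zero length, so its Seifert invariants can be changed there. The construction is given in Section \ref{secChords}. In Section \ref{secTopology} we prove that the result is diffeomorphic to $\#_g(S^1\times S^4)$.

The closed geodesics survive as closed orbits, and they represent every nontrivial conjugacy class of the free group which is not a proper power. In Section \ref{secSurgery} we describe a surgery on these orbits. It depends on an integer, which controls both the framing and the first Chern class. The proof of the main theorem is completed in Section \ref{secClasses}.

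\section{Flows and almost contact structures}\label{secFlows}

All manifolds and foliations are of class $C^\infty$.

\begin{defin}
A \emph{transversely holomorphic flow} $\F$ on an oriented $(2n+1)$-manifold $Y$ is given by an open cover $\{U_i\}$ and submersions $f_i\colon U_i\to\C^n$ such that near each point of $U_i\cap U_j$ we have $f_j=h\circ f_i$ for a local biholomorphism $h$. The leaves of the foliation defined by the maps $f_i$ are called \emph{orbits}.
\end{defin}

The normal bundle $\nu$ of $\F$ is a complex bundle of rank $n$. The orbits are oriented by the orientations of $Y$ and $\nu$. Each hypersurface transverse to the orbits is a complex manifold.

We use two standard facts about one-dimensional foliations. A flow with a global cross-section is isomorphic to the suspension of its return map. Similarly, the germ of a transversely holomorphic flow along a closed orbit is determined by the holomorphic conjugacy class of the germ of its return map.

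\begin{con}\label{conHypersurface}
Let $\xi$ be a holomorphic vector field on an open subset of $\C^{n+1}$, and let $\phi_\tau$ be its flow with complex time $\tau$. Suppose that a real hypersurface $A$ is transverse to the real-time trajectories. The local holomorphic first integrals of $\xi$ then restrict to submersions from $A$ to $\C^n$. They define a transversely holomorphic flow on $A$ with normal bundle $T\C^{n+1}/\C\xi$. A diffeomorphism between two such hypersurfaces of the form $y\mapsto\phi_{\tau(y)}(y)$, with $\tau$ a smooth function, identifies their flows.
\end{con}

\begin{con}\label{conGluing}
Let $W$ be a compact manifold with a transversely holomorphic flow, which enters transversely through a boundary component $\dd_0W$ and leaves transversely through a boundary component $\dd_1W$. Given a biholomorphism $\dd_1W\to\dd_0W$, we glue these components using collars whose segments lie on orbits. The resulting manifold inherits a transversely holomorphic flow.
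\end{con}

From now on $\dim Y=5$. After a choice of a metric, an almost contact structure $J$ is a section of the bundle with fibre $\SO(5)/U(2)\cong\CP^3$ associated with $TY$, see \cite[Ch.~8]{Ge}. It determines a complex bundle $\nu$ of rank $2$ and a line bundle $K_J=\Lambda^2\nu^*$. The fibre $\CP^3$ is simply connected, $\pi_2(\CP^3)\cong\Z$, and the structure group is connected. Hence two structures have a primary difference class
\[
d(J,J')\in H^2(Y;\Z),\qquad d(J,J')+d(J',J'')=d(J,J'').
\]

\begin{lem}\label{lemDifference}\mbox{}

(1) The structures $J$ and $J'$ are homotopic if and only if $d(J,J')=0$.

(2) Suppose that $J=J'$ outside the interior of a compact $5$-dimensional submanifold $Z$. Then $d(J,J')$ is the image of a relative difference class $d_Z\in H^2(Z,\dd Z;\Z)$. If $\omega$ is a nowhere vanishing section of $K_J=K_{J'}$ over $\dd Z$, then, for an appropriate generator of $\pi_2(\CP^3)$, the relative Chern classes satisfy
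\[
c_1(K_{J'},\omega)-c_1(K_J,\omega)=2d_Z.
\]
\end{lem}

\begin{proof}
We have $\pi_j(\CP^3)=0$ for $j=3,4,5$, so there are no higher obstructions to a homotopy. This proves (1). The exact sequence of the fibration $U(2)\to\SO(5)\to\CP^3$ contains the fragment
\[
0\to\pi_2(\CP^3)\to\pi_1(U(2))\to\pi_1(\SO(5))\to 0.
\]
Since $\pi_1(U(2))\cong\Z$ is detected by the determinant and $\pi_1(\SO(5))\cong\Z/2$, the tautological bundle $\Lambda^2\nu^*$ has degree $2$ on a generator of $\pi_2(\CP^3)$. This proves (2).
\end{proof}

\section{Boundaries of 2-handlebodies}\label{secMain}

By a \emph{$2$-handlebody} we mean a compact oriented $6$-manifold obtained from $D^6$ by attaching handles of indices $1$ and $2$. Its boundary is the result of surgery on a framed link of circles in $\#_g(S^1\times S^4)$, for some $g\geqslant0$.

\begin{thm}\label{thmMain}
Let $Y$ be the boundary of a $2$-handlebody. Then every almost contact structure on $Y$ is homotopic to the almost contact structure of a transversely holomorphic flow. Moreover, $Y$ carries at least one such flow.
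\end{thm}

\begin{cor}\label{corGroups}
For each $n\geqslant 2$, every finitely presented group is the fundamental group of a closed $(2n+1)$-manifold with a transversely holomorphic flow.
\end{cor}

\begin{proof}
Take one $1$-handle for each generator and one $2$-handle for each relation. The resulting handlebody is obtained from a collar of its boundary $Y$ by attaching handles of index at least $4$. Hence $\pi_1(Y)$ is the given group. A flow on $Y$ induces a flow on $Y\times\CP^{n-2}$.
\end{proof}

By the theorem of Brunella and Ghys, the bound $n\geqslant2$ is sharp.

\begin{cor}\label{corSums}
Consider the following $5$-manifolds: the product $S^1\times S^4$; the sphere bundles of oriented rank $4$ vector bundles over closed oriented surfaces; the manifolds $\dd(N\times D^3)$, where $N$ is a compact connected oriented $3$-manifold with nonempty boundary. Every connected sum of such manifolds carries a transversely holomorphic flow in each homotopy class of almost contact structures.
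\end{cor}

\begin{proof}
A circle, a closed connected surface and a connected $3$-manifold with nonempty boundary have handle decompositions with one $0$-handle and no handles of index greater than $2$. Oriented $6$-dimensional disc bundles over them are therefore $2$-handlebodies. A boundary connected sum of $2$-handlebodies is again a $2$-handlebody.
\end{proof}

The rest of the paper is devoted to the proof of Theorem \ref{thmMain}.

\section{Schottky groups and the space of chords}\label{secChords}

Let $B\subset\R^3$ be the closed unit ball. We regard its interior as the projective model of hyperbolic space. The group $\PSL_2(\C)\cong\SO^+(1,3)$ acts on $B$ by the rule
\[
\gamma(1,x)=a_\gamma(x)\cdot(1,\gamma x),\qquad a_\gamma(x)>0,
\]
and its action on $\dd B=S^2\cong\CP^1$ is the M\"obius action.

We recall the basic properties of a Schottky group $\Gamma\subset\PSL_2(\C)$ of rank $g\geqslant1$, see \cite{Ma}. The group $\Gamma$ is free. Each of its nontrivial elements is conjugate to a map $z\mapsto\mu z$ with $|\mu|\neq1$, and $\mu^{\pm1}$ are called its \emph{multipliers}. Let $\Lambda\subset S^2$ be the limit set and $\Omega=S^2\setminus\Lambda$. The action of $\Gamma$ on $B\setminus\Lambda$ is free and properly discontinuous. The quotient
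\[
N=(B\setminus\Lambda)/\Gamma
\]
is a compact $3$-dimensional handlebody of genus $g$, bounded by the Riemann surface $\Sigma=\Omega/\Gamma$. All closed geodesics lie in a compact subset of $\Int N$. The $g$-tuples which freely generate Schottky groups form a nonempty open subset of $\PSL_2(\C)^g$.

\begin{lem}\label{lemGeneric}
For every $g\geqslant1$ there is a Schottky group of rank $g$ in which no nontrivial element has a real multiplier.
\end{lem}

\begin{proof}
Let $r$ be a nontrivial reduced word. The function $\tr^2r$ is holomorphic on the connected manifold $\PSL_2(\C)^g$. It equals $4$ at the trivial tuple and differs from $4$ at a Schottky tuple. Hence it is an open map, and the preimage of $\R$ is closed and nowhere dense. By Baire's theorem, some Schottky tuple avoids these preimages for all $r$. It remains to note that $\tr^2r=\mu+\mu^{-1}+2$.
\end{proof}

\begin{con}\label{conChords}
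A point $(w,z,s)$ of the manifold $\Ch=S^2\times S^2\times[0,1]$ is thought of as the chord from $w$ to $z$ with the marked point
\[
p(w,z,s)=(1-s)w+sz\in B.
\]
The group $\PSL_2(\C)$ acts smoothly on $\Ch$:
\[
\gamma(w,z,s)=\left(\gamma w,\ \gamma z,\ \frac{s\,a_\gamma(z)}{(1-s)a_\gamma(w)+s\,a_\gamma(z)}\right).
\]
For $0<s<1$ this is the linear action on the pair of vectors $(1-s)(1,w)$ and $s(1,z)$, considered up to a common positive factor. The sum of these vectors is $(1,p)$, so the map $p$ is equivariant. The projection $(w,z,s)\mapsto(w,z)\in\CP^1\times\CP^1$ defines an invariant transversely holomorphic flow on $\Ch$.

The map $p^{-1}(B\setminus\Lambda)\to B\setminus\Lambda$ is proper, since $\Ch$ is compact. Therefore $\Gamma$ acts on $p^{-1}(B\setminus\Lambda)$ freely, properly discontinuously and cocompactly. We get a compact $5$-manifold
\[
W=p^{-1}(B\setminus\Lambda)/\Gamma
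\]
with a transversely holomorphic flow, and a smooth map $W\to N$, which is also denoted by $p$. The boundary of $W$ consists of two ruled surfaces over $\Sigma$,
\[
\dd_0W=(\Omega\times S^2\times\{0\})/\Gamma,\qquad \dd_1W=(S^2\times\Omega\times\{1\})/\Gamma.
\]
The flow enters through the first of them and leaves through the second.
\end{con}

A chord with a marked point in $\Int B$ is determined by this point and by its direction. Hence $p^{-1}(\Int N)$ is the bundle of tangent directions of $\Int N$, and the flow on it is the geodesic flow. The marked point lies on $\dd B$ only if $s=0$, $s=1$, or $w=z$. Thus
\begin{equation}\label{eqE}
p^{-1}(\Sigma)=\dd_0W\cup(\Sigma\times[0,1])\cup\dd_1W,
\end{equation}
where $\Sigma\times[0,1]=\{w=z\in\Omega\}/\Gamma$ is the set of chords of zero length.

\begin{rem}
The manifold $W$ is closely related to the known compactification of $\Gamma\backslash\PSL_2(\C)$ by a quotient of a domain in $\CP^3$, compare \cite{Gu}. The interior of $W$ is the orbit space of a circle action on this threefold, with the fixed curves removed.
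\end{rem}

\begin{con}\label{conReflection}
Reversal of chords, $(w,z,1)\mapsto(z,w,0)$, commutes with $\Gamma$ and induces a biholomorphism $\dd_1W\to\dd_0W$. By Construction \ref{conGluing}, we get a closed manifold $\widehat W$ with a transversely holomorphic flow.

Consider the complex surface $S=(\Omega\times\Omega)/\Gamma$ and its involution $\iota(w,z)=(z,w)$. If $(z,w)=\gamma(w,z)$ with $\gamma\in\Gamma$, then $\gamma^2$ fixes a point of $\Omega$, so $\gamma=1$. Thus the fixed set of $\iota$ is the diagonal $\Delta\cong\Sigma$. The involution is a reflection along $\Delta$, hence $Q=S/\iota$ is a smooth complex surface. We identify $\Delta$ with its image in $Q$.

The chords with both ends in $\Omega$ form an open invariant subset $O\subset\widehat W$. The flow on $O$ has the global cross-section $S$ with the return map $\iota$. Therefore
\[
O\cong(S\times S^1)/\pm,\qquad (x,\zeta)\sim(\iota x,-\zeta),
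\]
and the orbits are the fibres of the projection $O\to Q$. The chords of zero length form the submanifold $D=\Delta\times(S^1/\pm)\subset O$ of codimension $2$. The orbits in $D$ have multiplicity two.
\end{con}

Next we remove the multiple orbits. This is the usual change of Seifert invariants along a divisor, compare \cite{Ko}.

\begin{con}\label{conRefill}
Let $V\subset Q$ be a closed tubular neighborhood of $\Delta$. It is an oriented disc bundle over $\Sigma$, and $\dd V$ is a principal circle bundle over $\Sigma$. Let $\widetilde V\subset S$ be the preimage of $V$. The double covering $P=\dd\widetilde V\to\dd V$ is connected over each fibre of $\dd V$. Hence $P$ is also a principal circle bundle over $\Sigma$, on which $-1\in S^1$ acts as $\iota$. Set
\[
T=(\widetilde V\times S^1)/\pm\ \subset O,\qquad T'=V\times_\Sigma P.
\]
Both spaces are bundles of solid tori over $\Sigma$. The formula
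\begin{equation}\label{eqRegluing}
\dd T=(P\times S^1)/\pm\ \longrightarrow\ \dd T'=\dd V\times_\Sigma P,\qquad [v,\zeta]\mapsto([v],\zeta v)
\end{equation}
defines an isomorphism of circle bundles over $\dd V$. We use it to form the closed manifold
\[
Y_\Gamma=(\widehat W\setminus\Int T)\cup T',
\]
with the collars lifted from a bicollar of $\dd V$ in $Q$. The open subset $(O\setminus\Int T)\cup T'$ is then a smooth circle bundle over the complex surface $Q$. Thus the flow on $\widehat W\setminus\Int T$ extends to a transversely holomorphic flow $\F_\Gamma$ on $Y_\Gamma$. We are free to shrink the radius of $V$, and we will take it small.
\end{con}

\begin{rem}\label{remLongitude}
By \eqref{eqRegluing}, the meridian of a solid torus of $T'$ is the loop
\[
\theta\mapsto[e^{i\theta}v,e^{-i\theta}],\qquad 0\leqslant\theta\leqslant\pi,
\]
in $\dd T$. It runs once around $S^1/\pm$. Hence, up to orientation, it is homotopic in $T$ to an orbit $\ell\subset D$.
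\end{rem}

\begin{ex}
The construction also makes sense for the trivial group. Then $\widehat W$ is the mapping torus of the involution which exchanges the factors of $\CP^1\times\CP^1$, the surface $Q$ is $\CP^2$, and $\Delta$ is a conic. The manifold $Y_\Gamma$ is a circle bundle over $\CP^2$ of degree $\pm2$ on this conic. We recover the Hopf flow on $S^5$.
\end{ex}

\begin{rem}
In complex codimension one, a compact leaf with finite holonomy on a closed connected manifold forces all leaves to be compact \cite{BrSt}. The flow $\F_\Gamma$ behaves differently. It has an open set of closed orbits with trivial holonomy, whereas a chord with one end in $\Omega$ and the other in $\Lambda$ gives a non-closed orbit.
\end{rem}

\section{Topology near the sphere at infinity}\label{secTopology}

In this section we identify the manifold $Y_\Gamma$. Fix a collar $\Sigma\times[0,1)\subset N$. For $\eps\in(0,1)$ put
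\[
N'=N\setminus(\Sigma\times[0,\eps)),\qquad W_\eps=p^{-1}(\Sigma\times[0,\eps]).
\]
We choose $\eps$ so that all closed geodesics lie in $\Int N'$. Let $R\subset\widehat W$ be the image of $W_\eps$. For small $V$ we have $T\subset\Int R$. Then
\[
Y_\Gamma=p^{-1}(N')\cup R',\qquad\mbox{where } R'=(R\setminus\Int T)\cup T'.
\]
The boundary $\dd R'=p^{-1}(\dd N')$ is an $S^2$-bundle over $\dd N'\cong\Sigma$. We are going to show that $R'$ fills it by balls. The following elementary lemma is used to adjust submersions.

\begin{lem}\label{lemInterpolation}
Let $Z$ be a closed manifold, which is either a submanifold in the interior of a manifold $M$ or a component of $\dd M$. Let $f_0\colon M\to\Sigma$ be a submersion, and let $f_1$ be a smooth map from a neighborhood of $Z$ to $\Sigma$. Assume that $f_0|_Z=f_1|_Z$ is a submersion. Then $f_0$ is homotopic to a submersion $f$ which coincides with $f_1$ near $Z$, and coincides with $f_0$ outside a given neighborhood of $Z$ and at all points where $f_0=f_1$.
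\end{lem}

\begin{proof}
Identify a neighborhood of $Z$ with a normal disc bundle or a collar, and let $r$ be the radius function. The horizontal distribution $H$ of a metric connection is tangent to the level sets of $r$ and equals $TZ$ along $Z$. Near $Z$, join $f_0$ to $f_1$ by the homotopy $f_t$ along short geodesics of $\Sigma$. All $f_t$ agree on $Z$. By compactness, there is $\delta>0$ such that $df_t|_H$ is surjective on $\{r\leqslant\delta\}$ for all $t\in[0,1]$. Take a function $\beta\colon[0,\delta]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $\delta$. Put $f(y)=f_{\beta(r(y))}(y)$ on $\{r\leqslant\delta\}$ and $f=f_0$ elsewhere. Since $dr|_H=0$, the map $df|_H$ is surjective on $\{r\leqslant\delta\}$.
\end{proof}

\begin{prop}\label{propBallBundle}
For sufficiently small $V$, the projection $\dd R'\to\Sigma$ extends to a smooth fibre bundle $R'\to\Sigma$ with fibre $D^3$.
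\end{prop}

\begin{proof}
We repeatedly use Ehresmann's theorem: a submersion from a compact manifold to $\Sigma$, whose restriction to the boundary is also a submersion, is a fibre bundle. Since $g\geqslant1$, the surface $\Sigma$ is aspherical. Hence a bundle over $\Sigma$ with connected total space has a connected and simply connected fibre if and only if its projection is an isomorphism on $\pi_1$.

(1) \emph{The manifold $W_\eps$.} Let $\rho\colon W_\eps\to\Sigma$ be the composition of $p$ with the projection of the collar. The map $p$ is a sphere bundle over $\Sigma\times(0,\eps]$. On each of the three pieces of \eqref{eqE}, the map $\rho$ restricts to the natural bundle projection. Therefore $\rho$ is a submersion on $W_\eps$ and on its three boundary components.

The sets $W_{\eps'}$, $0<\eps'\leqslant\eps$, are deformation retracts of $W_\eps$ and form a basis of neighborhoods of $p^{-1}(\Sigma)$. The set $p^{-1}(\Sigma)$ is the union of $\dd W$ and a submanifold transverse to $\dd W$, so it also has a basis of neighborhoods which deformation retract onto it. Comparing the two bases, we see that $p^{-1}(\Sigma)\hookrightarrow W_\eps$ is a homotopy equivalence. By \eqref{eqE}, the set $p^{-1}(\Sigma)$ is a bundle over $\Sigma$ whose fibre consists of two $2$-spheres joined by a segment. Thus $\rho_*\colon\pi_1(W_\eps)\to\pi_1(\Sigma)$ is an isomorphism.

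(2) \emph{The manifold $R$.} By Lemma \ref{lemInterpolation}, we may change $\rho$ so that, near $\dd_0W$ and $\dd_1W$, it is constant along the orbits. The values of $\rho$ on the set \eqref{eqE} and on $p^{-1}(\dd N')$ remain the same. By (1), the fibre $F$ of the new bundle is simply connected. Its boundary consists of three $2$-spheres.

We have $\rho(w,z,1)=[z]=\rho(z,w,0)$. Hence $\rho$ descends to a smooth bundle $R\to\Sigma$, whose fibre is obtained from $F$ by identifying two boundary spheres. An orbit $\ell\subset D$ lies in one fibre and crosses the identified sphere exactly once, so it generates the fundamental group of this fibre. Consequently, $\rho$ induces an isomorphism
\begin{equation}\label{eqPiOne}
\pi_1(R)/\langle\!\langle\ell\rangle\!\rangle\cong\pi_1(\Sigma).
\end{equation}

(3) \emph{The manifold $R'$.} The map $\rho$ and the projection $T\to V\to\Sigma$ restrict to the same submersion on $D$. By Lemma \ref{lemInterpolation}, after a homotopy of $\rho$ through which $\rho|_{\dd R}$ is unchanged, we may assume that they coincide near $D$. Now shrink $V$ so that they coincide on a neighborhood of $T$. The gluing \eqref{eqRegluing} respects the projections to $\Sigma$, and we obtain a smooth bundle $R'\to\Sigma$.

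The homomorphism $\pi_1(R\setminus D)\to\pi_1(R)$ is surjective, and its kernel is normally generated by the meridian of $D$. A fibre of the ruled surface $\dd_0W$ is a $2$-sphere which meets $D$ transversely at one point. Hence the meridian is contractible in $R\setminus D$, and
\[
\pi_1(R\setminus\Int T)\cong\pi_1(R\setminus D)\cong\pi_1(R).
\]
The manifold $T'$ is a disc bundle over $P$. By van Kampen's theorem, attaching it adds one relation, which kills the meridian of $T'$. Remark \ref{remLongitude} and \eqref{eqPiOne} now show that $\pi_1(R')\to\pi_1(\Sigma)$ is an isomorphism.

Therefore the fibre of $R'\to\Sigma$ is a compact simply connected $3$-manifold with boundary $S^2$. It is diffeomorphic to $D^3$ by the Poincar\'e conjecture, proved by Perelman, see \cite{MT}.
\end{proof}

\begin{thm}\label{thmFree}
The manifold $Y_\Gamma$ is diffeomorphic to $\#_g(S^1\times S^4)$, and $\pi_1(Y_\Gamma)\cong\Gamma$. Let $\gamma\in\Gamma$ be a nontrivial element with multiplier $\mu$ which is not a proper power. Then the conjugacy class of $\gamma$ is represented by a closed orbit of $\F_\Gamma$, traversed once, whose return map is holomorphically conjugate to $\diag(\mu,\mu^{-1})$. Distinct conjugacy classes give disjoint orbits.
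\end{thm}

\begin{proof}
The handlebody $N'$ is parallelizable, so $p^{-1}(N')\cong N'\times S^2$ over $N'$. This trivializes the bundle $\dd R'\to\Sigma$. Every diffeomorphism of $S^2$ extends to $D^3$ \cite{Sm}, and the group of diffeomorphisms of $D^3$ fixed on the boundary is contractible \cite{Ha}. Hence the trivialization extends to the bundle of Proposition \ref{propBallBundle}. We get
\[
Y_\Gamma\cong(N'\times S^2)\cup(\dd N'\times D^3)=\dd(N'\times D^3)\cong\#_g(S^1\times S^4).
\]
The inclusion $p^{-1}(N')\subset Y_\Gamma$ identifies $\pi_1(Y_\Gamma)$ with $\pi_1(N')=\Gamma$.

Let $w_0$ and $z_0$ be the repelling and the attracting fixed points of $\gamma$. The stabilizer of the ordered pair $(w_0,z_0)$ in $\Gamma$ is cyclic, and it is generated by $\gamma$. So the chord from $w_0$ to $z_0$ gives a closed orbit in the class of $\gamma$. This orbit lies over $\Int N'$, where the flow was not modified. Two such elements give the same orbit only if their ordered pairs of fixed points are $\Gamma$-equivalent, that is, only if they are conjugate. Finally, choose a coordinate on $\CP^1$ in which $z_0=0$ and $w_0=\infty$. In the transverse coordinates $(z,1/w)$ the element $\gamma$ acts by a diagonal matrix with entries $\mu^{\pm1}$.
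\end{proof}

\section{Surgery on closed orbits}\label{secSurgery}

The operation described in this section is an analogue of Tsuji's surgery on complex threefolds \cite{Ts}, in which an elliptic curve is replaced by a Hopf surface. As in \cite{LN}, the local models come from linear vector fields.

Let $C$ be a closed orbit of a transversely holomorphic flow on a $5$-manifold $Y$. Assume that its return map is conjugate to $\diag(\mu,\mu^{-1})$ with $\mu\notin\R$. We can write
\[
\mu=e^{2\pi i\alpha},\qquad 0<\re\alpha<1.
\]
Consider the vector field
\[
\xi=-x_0\frac{\dd}{\dd x_0}+\alpha x_1\frac{\dd}{\dd x_1}-\alpha x_2\frac{\dd}{\dd x_2}
\]
on $\C^*\times\C^2$. By Construction \ref{conHypersurface}, it defines a flow on $A=\{|x_0|=1\}=S^1\times\C^2$. The orbit $S^1\times\{0\}$ of this flow has the return map $\diag(\mu,\mu^{-1})$, up to the order of the entries. Therefore a neighborhood of $C$ can be identified with a neighborhood of $S^1\times\{0\}$. Dilations of $\C^2$ preserve $\xi$, so we may assume that this neighborhood contains the tube
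\[
U=S^1\times D^4,
\]
and that $U$ is as small in $Y$ as we wish. Let $\omega$ be the contraction of $x_0^{-1}dx_0\wedge dx_1\wedge dx_2$ with $\xi$. This form is invariant under $\xi$, and it is a nowhere vanishing section of $K=\Lambda^2\nu^*$ over $U$.

There are two homotopy classes of framings of $C$, since $\pi_1(\SO(4))\cong\Z/2$. We call the framing given by $(x_1,x_2)$ even, and the other one odd. A surgery replaces $U$ by $Z=D^2\times S^3$. We orient the disc $D^2\times\{pt\}$ so that its boundary has degree one in the coordinate $x_0$. Evaluation on this disc identifies $H^2(Z,\dd Z;\Z)$ with $\Z$.

\begin{prop}\label{propSurgery}
For each $c\in\Z$, the flow on $Y\setminus\Int U$ extends to a transversely holomorphic flow on the manifold obtained by surgery on $C$ with the framing of parity $c+1$, in such a way that
\[
c_1(K,\omega)=c\in H^2(Z,\dd Z;\Z).
\]
\end{prop}

\begin{proof}
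Put $m=|c|$ and introduce new coordinates on $\C^*\times\C^2$:
\begin{equation}\label{eqCoordinates}
(y_0,y_1,y_2)=
\begin{cases}
(x_0,\ x_1,\ x_0^{-m-1}x_2),&\mbox{if } c\geqslant0,\\
(x_0^{-1},\ x_2,\ x_0^{m+1}x_1),&\mbox{if } c<0.
\end{cases}
\end{equation}
In both cases $A=\{|y_0|=1\}$, and $U$ is the subset of $A$ where $|y_1|^2+|y_2|^2\leqslant1$. The field $\xi$ in the first case, and the field $-\xi$ in the second, takes the form
\[
\xi_m=-y_0\frac{\dd}{\dd y_0}+\alpha y_1\frac{\dd}{\dd y_1}+(m+1-\alpha)y_2\frac{\dd}{\dd y_2}.
\]
This field extends to $\C^3$. Let $\phi_\tau$ be its flow. The numbers $\alpha$ and $m+1-\alpha$ have positive real parts, so the real-time trajectories are transverse to the hypersurface
\[
A'=\{|y_1|^2+|y_2|^2=1\}=\C\times S^3.
\]
Hence $A'$ carries a transversely holomorphic flow.

Each real-time trajectory with $y_0\neq0$ and $(y_1,y_2)\neq0$ meets each of $A$ and $A'$ exactly once. Thus the map
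\[
\psi\colon A'\setminus\{y_0=0\}\to A\setminus C,\qquad\psi(y)=\phi_{\log|y_0|}(y),
\]
is a diffeomorphism which identifies the two flows. Let $Z=\{|y_0|\leqslant1\}\times S^3\subset A'$. The map $\psi$ sends $Z\setminus\{y_0=0\}$ onto $U\setminus C$, and it is the identity on $\dd Z=\dd U$. Gluing a neighborhood of $Z$ to $Y\setminus C$ by $\psi$, we obtain a transversely holomorphic flow on the result of surgery with the framing $(y_1,y_2)$. By \eqref{eqCoordinates}, this framing differs from $(x_1,x_2)$ by $m+1$ full turns in one complex coordinate, up to a constant unitary matrix. So its parity is $c+1$.

In both cases of \eqref{eqCoordinates} we have
\[
x_0^{-1}dx_0\wedge dx_1\wedge dx_2=y_0^m\,dy_0\wedge dy_1\wedge dy_2.
\]
The form $\omega$ is invariant under $\xi_m$ and annihilates it, hence $\psi^*(\omega|_A)=\omega|_{A'}$. Therefore, on $Z$, the section $\omega$ equals $\pm y_0^m\omega'$, where $\omega'$ is the contraction of $dy_0\wedge dy_1\wedge dy_2$ with $\xi_m$. The section $\omega'$ of $K$ vanishes nowhere on $Z$. So $c_1(K,\omega)$ takes the value $m$ on the disc $\{|y_0|\leqslant1\}\times\{pt\}$, oriented by $y_0$. This orientation agrees with our convention for $c\geqslant0$ and is opposite to it for $c<0$.
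\end{proof}

\begin{rem}\label{remSameManifold}
Suppose that $c\equiv c'\bmod2$. The two attaching maps of $D^2\times S^3$ then differ by a contractible loop in $\SO(4)$ and, possibly, by a reflection of $\dd D^2$. Both extend to diffeomorphisms of $D^2\times S^3$. By uniqueness of collars, the two resulting manifolds are identified by a diffeomorphism which is the identity on $Y\setminus\Int U$. It respects the identifications $H^2(Z,\dd Z;\Z)\cong\Z$, since they are determined by the boundary. Thus all integers of the same parity give flows on one manifold.
\end{rem}

\section{Homotopy classes of flows}\label{secClasses}

\begin{lem}\label{lemLink}
The boundary of a $2$-handlebody can be obtained by surgery on a framed link in $\#_g(S^1\times S^4)$, $g\geqslant1$, whose components represent pairwise distinct nontrivial conjugacy classes, none of which is a proper power.
\end{lem}

\begin{proof}
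After adding a cancelling pair of handles, we may assume that there is at least one $2$-handle. Let the attaching circles represent the elements $r_1,\ldots,r_l$ of the free group. For each $i$, add two cancelling pairs of a $1$-handle and a $2$-handle, with new generators $t_i$ and $u_i$. Then slide the $i$-th old $2$-handle over these two new $2$-handles. The attaching circles now represent the elements
\[
t_i,\qquad u_i,\qquad t_iu_ir_i,\qquad i=1,\ldots,l.
\]
Their images in the abelianization are primitive and pairwise distinct, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Present $Y$ as in Lemma \ref{lemLink}, by a link with $k$ components. Choose a Schottky group $\Gamma$ of rank $g$ by Lemma \ref{lemGeneric}, and identify $\#_g(S^1\times S^4)$ with $Y_\Gamma$. By Theorem \ref{thmFree}, the components of the link are freely homotopic to disjoint closed orbits $C_1,\ldots,C_k$ of $\F_\Gamma$, and Proposition \ref{propSurgery} applies to each of them. Homotopic links of circles in a $5$-manifold are isotopic by general position. Therefore
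\[
Y=E\cup Z_1\cup\dots\cup Z_k,\qquad Z_i\cong D^2\times S^3,
\]
where $E$ is the complement in $Y_\Gamma$ of disjoint open tubes around the orbits $C_i$.

Choose $c^0=(c_1^0,\ldots,c_k^0)\in\Z^k$ so that the $i$-th framing has parity $c_i^0+1$. For each $a\in\Z^k$, apply Proposition \ref{propSurgery} to $C_i$ with the parameter $c_i^0+2a_i$. By Remark \ref{remSameManifold}, this gives a transversely holomorphic flow $\F_a$ on $Y$. In particular, $Y$ carries such a flow.

Let $J_a$ be the almost contact structure of $\F_a$ for the given orientation of $Y$. All these structures agree on $E$. By Lemma \ref{lemDifference}(2), the relative difference class of $J_0$ and $J_a$ on $Z_i$ equals $a_i$. Hence $d(J_0,J_a)$ is the image of $a$ under the first map of the exact sequence
\[
\Z^k\cong H^2(Y,E;\Z)\to H^2(Y;\Z)\to H^2(E;\Z).
\]
The orbits $C_i$ have codimension $4$, so $H^j(Y_\Gamma,E;\Z)=0$ for $j\leqslant3$. It follows that
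\[
H^2(E;\Z)\cong H^2(\#_g(S^1\times S^4);\Z)=0,
\]
and the first map is surjective.

Now let $J$ be any almost contact structure on $Y$. There is $a\in\Z^k$ such that $d(J_0,J_a)=d(J_0,J)$. Then $d(J_a,J)=0$, and $J$ is homotopic to $J_a$ by Lemma \ref{lemDifference}(1).
\end{proof}

\end{document}
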